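\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{S^*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Universal Policies under an Unknown Knapsack Constraint]{Universal Policies for Maximizing a Subadditive Function under an Unknown Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the maximization of a monotone set function over a knapsack of unknown capacity. A universal policy is a fixed order of the items: each item is packed if it still fits and is discarded otherwise. For additive objectives, some order collects half of the optimal value for every capacity. For submodular objectives, the known constant guarantees use randomization, change the order while packing, or assume that every item fits into the empty knapsack. We show that none of these is necessary, and neither is submodularity. Every monotone subadditive function admits a deterministic universal policy with robustness factor $3/16=0.1875$. For submodular functions, the policy can be computed in polynomial time, and it improves on the factor of $\approx 0.11$ known for randomized universal policies.

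We also show that the factor $1/2$ does not carry over from additive to submodular objectives. There is a submodular instance on which an adaptive policy is optimal for every capacity, while every deterministic universal policy has a robustness factor below $0.48$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a set of $n$ items with sizes $s(i)>0$, and let $f\colon 2^N\to\mathbb{R}_{\geq 0}$ be normalized and monotone. We are interested in the problem
\begin{equation}
\label{eq:problem}
\max\bigl\{f(S) \;\big\vert\; S\subseteq N,\ s(S)\leq B\bigr\},\qquad\text{where } s(S)=\sum_{i\in S}s(i),
\end{equation}
for objectives that are submodular or, more generally, subadditive. The first class contains coverage and entropy functions. The second also contains functions such as the maximum weight of a matching, a stable set, or a set packing within $S$. When the capacity $B$ is given, submodular objectives can be approximated within $1-1/e$ using value queries (Sviridenko~\cite{Svi04}), and subadditive objectives within $1/2-\varepsilon$ using demand queries (Badanidiyuru et al.~\cite{BDO19}).

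When $B$ is unknown, the items are tried one at a time. An item that fits stays in the knapsack for good, and an item that does not fit is discarded. An \emph{adaptive policy} may choose the next item depending on the outcomes so far. A \emph{universal policy} commits to a permutation of $N$ in advance. Universal policies are what is needed when one party ranks the items and another party later spends a budget by going down the list. We write $\Pi(B)$ for the set packed by a policy $\Pi$ and $\OPT(B)$ for an optimal solution of \eqref{eq:problem}. The \emph{robustness factor} of $\Pi$ is the largest $\alpha\in[0,1]$ with $f(\Pi(B))\geq\alpha f(\OPT(B))$ for all $B>0$. Policies are deterministic unless stated otherwise.

For additive objectives, Disser et al.~\cite{DKMS17} construct a universal policy with robustness factor $1/2$ and show that adaptive policies cannot guarantee more. Kawase et al.~\cite{KSF19} introduce the submodular version. They obtain constant factors for three of the four types of policies: $(1-1/e)/2\approx0.32$ for randomized adaptive, $2(1-1/e)/21\approx0.06$ for deterministic adaptive, and $(1-e^{-1/4})/2\approx0.11$ for randomized universal policies. Klimm and Knaack~\cite{KK22} raise the factor for deterministic adaptive policies to $\approx0.357$, the guarantee of the greedy algorithm of Wolsey~\cite{Wol82}. M\"unch et al.~\cite{MRV24} match this algorithm with a universal policy, under the assumption that $B$ is at least the size of the largest item.

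The fourth case has, to the best of our knowledge, remained open: does every monotone submodular function admit a deterministic universal policy with a constant robustness factor? For subadditive functions, we are not aware of a constant factor for policies of any type. In the other direction, Kawase et al.~\cite[Section~6]{KSF19} raise the question whether the upper bound of $1/2$ can be lowered for submodular objectives.

\subsection{Our Results and Techniques}

We answer the first question in the affirmative, for all monotone subadditive functions. In Section~\ref{sec:policy}, we construct a universal policy with robustness factor at least
\[
\alpha=\frac{3}{16}.
\]
The construction needs $O(n^4)$ value queries if $f$ is submodular, and polynomially many demand and value queries in general. The guarantee only uses discarding while the knapsack is still empty. It therefore also holds in the model of \cite{MRV24,NP17}, where packing stops at the first item that does not fit and no item is larger than $B$.

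In Section~\ref{sec:upper}, we answer the second question for universal policies. We give a submodular instance on which each of them has a robustness factor below $0.48$, although an adaptive policy has robustness factor $1$. Table~\ref{tab:results} compares these bounds with earlier ones. We do not determine the best constant for universal policies, and we do not improve the bounds for adaptive policies with submodular objectives.

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
objective & policy & bound & previous work & this work\\
\midrule
submodular & deterministic universal & lower & none & $0.1875$\\
submodular & randomized universal & lower & $\approx 0.11$ \cite{KSF19} & $0.1875$\\
subadditive & each of the four types & lower & none & $0.1875$\\
submodular & deterministic universal & upper & $0.5$ \cite{DKMS17} & $<0.48$\\
\bottomrule
\end{tabular}
\medskip
\caption{Constant bounds on the robustness factor that can be guaranteed without assumptions on the capacity.}
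\label{tab:results}
\end{table}

Our starting point is the notion of an \emph{indispensable item} due to Klimm and Knaack~\cite{KK22}, which builds on the swap items of Disser et al.~\cite{DKMS17}. If the marginal value of the next greedy item exceeds the value of the whole greedy prefix, then this item is larger than the prefix, and it can be moved to the front. Their policy recomputes the greedy order whenever an item does not fit. A fixed order cannot do so, which causes two difficulties. Items that were moved to the front for small capacities remain there, and they may fill a large knapsack while adding nothing to one another. Conversely, an item that is placed ahead of them for the sake of a large capacity may block them at a small one.

We build the order for increasing $B$ and keep track of a value $v$ that is already guaranteed. The order is divided into blocks. Greedy steps only use the leading blocks that fit into $B/2$, so the blocks behind them take up no space. A step is made only if it has density at least $4v/B$, and, as in \cite{KK22}, a large item chosen in such a step goes to the front. The main part of the analysis shows that a block is passed over only if it was built for a lower density. This resolves both difficulties. Items that were small enough to be examined for that block can be ignored at a bounded loss. Any larger item that we select is, by itself, worth as much as everything the block was meant to guarantee, so it may be placed ahead of the block.

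\subsection{Further Related Work}

If packing stops at the first item that does not fit, no constant factor is possible even for additive objectives, and Megow and Mestre~\cite{MM13} give instance-sensitive guarantees instead. Navarra and Pinotti~\cite{NP17} obtain the factor $1/2$ for additive objectives when no item is larger than the capacity. Disser et al.~\cite{DKLW21} study fractionally subadditive objectives without discarding. They show that the best factor is $\Theta(1/M)$ when the values of single items lie in $[1,M]$. By our result, the dependence on $M$ disappears once items may be discarded.

For unit sizes, adaptive and universal policies coincide, and the problem is known as incremental maximization. Bernstein et al.~\cite{BDGH22} obtain the factor $1/2.618$ for accountable objectives by concatenating optimal solutions of geometrically growing sizes, and Disser et al.~\cite{DKSW23} prove an upper bound of $1/2.246$. Bienkowski et al.~\cite{BBBCDL26} improve on the greedy order for submodular objectives. Our analysis shares with these works the idea of charging earlier solutions to later and more valuable ones.

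Thresholds proportional to the current value divided by the budget are used in streaming algorithms, e.g., by Kuhnle~\cite{Kuh21}. The two lemmas of Section~\ref{sec:greedy} are standard. The first is a basic property of demanded sets (cf.~Badanidiyuru et al.~\cite{BDO19}), and the second uses the analysis of Newton's method by Radzik~\cite{Rad92}. For subadditive objectives, polynomially many value queries do not yield a constant factor even when $B$ is known (Singer~\cite{Sin10}).

\section{Preliminaries}

\subsection{Subadditive Functions}

Throughout, $f$ is \emph{normalized}, i.e., $f(\emptyset)=0$, \emph{monotone}, i.e., $f(S)\leq f(T)$ for $S\subseteq T$, and \emph{subadditive}, i.e., $f(S\cup T)\leq f(S)+f(T)$ for all $S,T\subseteq N$. It is \emph{submodular} if even $f(S\cup T)+f(S\cap T)\leq f(S)+f(T)$ holds for all $S,T\subseteq N$. We write $f(T\mid S)=f(S\cup T)-f(S)$ and omit the braces around single items.

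An item with $f(i)=0$ does not change the value of any set and can be put at the end of the order. We therefore assume that $f(i)>0$ for all $i\in N$ and that $N\neq\emptyset$.

A \emph{value query} returns $f(S)$ for a given set $S$. A \emph{demand query} returns a set $S$ maximizing $f(S)-\sum_{i\in S}q_i$ for given prices $q\in\mathbb{R}^N_{\geq0}$.

\subsection{Greedy Sets}
\label{sec:greedy}

For a subadditive function, a set may have a large marginal value although none of its items does. Greedy steps must therefore be allowed to choose sets. For $H,W\subseteq N$ with $W\neq\emptyset$, let
\[
\rho(W\mid H)=\max\biggl\{\frac{f(T\mid H)}{s(T)}\;\bigg\vert\;\emptyset\neq T\subseteq W\biggr\},
\]
and let $\rho(\emptyset\mid H)=0$. A set $T$ attaining the maximum is a \emph{greedy set} for $W$ and $H$.

\begin{lemma}
\label{lem:dense}
If $T$ is a greedy set for $W$ and $H$, then $f(X)\geq\rho(W\mid H)\,s(X)$ for all $X\subseteq T$.
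\end{lemma}

\begin{proof}
Let $\rho=\rho(W\mid H)$. Subadditivity and the definition of $\rho$ give
\[
f(X)\geq f(T\mid H)-f(T\setminus X\mid H)\geq\rho\,s(T)-\rho\,s(T\setminus X)=\rho\,s(X).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:compute}
A greedy set can be computed
\begin{enumerate}[(i)]
\item with $O(n)$ value queries if $f$ is submodular;
\item with $O(1+\log(f(N)s(N)))$ demand and value queries if all sizes and values are integers.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have $f(T\mid H)\leq\sum_{i\in T}f(i\mid H)$, so some singleton is a greedy set.

For (ii), let $\lambda\geq0$ and set the prices to $0$ on $H$, to $\lambda s(i)$ for $i\in W\setminus H$, and to $f(N)+1$ elsewhere. Removing $H$ from the demanded set yields a maximizer of $f(T\mid H)-\lambda s(T)$ over $T\subseteq W$. Start with $\lambda_0=0$. Let $T_k$ be the maximizer for $\lambda_k$, and let $g_k\geq0$ be the maximum. As long as $g_k>0$, continue with $\lambda_{k+1}=f(T_k\mid H)/s(T_k)=\lambda_k+g_k/s(T_k)$. If $g_0=0$, every nonempty subset of $W$ is a greedy set. If $g_k=0$ for some $k\geq1$, then $T_{k-1}$ is one. Since
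\[
g_k\geq f(T_{k+1}\mid H)-\lambda_k s(T_{k+1})=g_{k+1}+g_k\frac{s(T_{k+1})}{s(T_k)},
\]
the ratios $g_{k+1}/g_k$ and $s(T_{k+1})/s(T_k)$ sum to at most $1$. Hence, $g_ks(T_k)$ drops by a factor of at least $4$ in each step. This product starts at no more than $f(N)s(N)$, and by integrality it is at least $1/s(N)$ while it is positive.
\end{proof}

\subsection{Lists and Universal Policies}

A \emph{list} is a finite sequence of items in which repetitions are allowed. We denote the concatenation of lists by $(L_1,L_2,\dots)$. The size $s(L)$ of a list counts every occurrence of an item, whereas $f$ and $\rho$ are applied to the set of items that occur in it. The universal policy $\Pi_L$ orders the items by their first occurrence in $L$ and puts the remaining items at the end.

\section{A Universal Policy for Subadditive Objectives}
\label{sec:policy}

In this section, we construct a list $L$ such that $\Pi_L$ has robustness factor at least $3/16$. We first give a criterion for $\Pi_L$ to pack a certain value. We then describe the algorithm, prove four invariants, and derive the robustness factor from them.

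\subsection{Witnesses}

In the additive policy of Disser et al.~\cite{DKMS17}, a swap item is preceded only by items of at least the same value. We require the same of longer parts of a list.

\begin{definition}
A contiguous part $Q$ of a list $L=(P,Q,R)$ is a \emph{witness} if $f(i)\geq f(Q)$ for every item $i$ in $P$.
\end{definition}

\begin{lemma}
\label{lem:witness}
If $Q$ is a witness of $L$ and $s(Q)\leq B$, then $f(\Pi_L(B))\geq f(Q)$. This remains true if packing stops as soon as an item does not fit into a nonempty knapsack.
\end{lemma}

\begin{proof}
Let $L=(P,Q,R)$. If $P$ contains an item of size at most $B$, then the first such item is packed, and its value is at least $f(Q)$. Otherwise, all items of $P$ are discarded, and none of them occurs in $Q$. The items of $Q$ are then tried next, and all of them fit.
\end{proof}

\subsection{The Algorithm}

A \emph{state} of the algorithm consists of the following data:
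\begin{itemize}
\item a list $L=(K_1,\dots,K_m)$ that is divided into nonempty \emph{blocks};
\item a number $v>0$, which is the value of the most recent witness;
\item for each block $K_j$, a capacity $b_j>0$ and a number $u_j>0$, both fixed when the block is created;
\item possibly a \emph{reserved} item $r$.
\end{itemize}
We call $p_j=4u_j/b_j$ the \emph{price} of $K_j$, and we set $u_{m+1}=b_{m+1}=p_{m+1}=0$. Reserved items only arise from greedy sets with more than one item. A reader interested in submodular functions may ignore them.

In a given state, the algorithm examines the capacities in the interval
\[
I=\begin{cases}[b_1,\infty)&\text{if no item is reserved,}\\ [b_1,4v/p_1]&\text{otherwise.}\end{cases}
\]
For $B\in I$, let $h(B)=0$ if an item is reserved. Otherwise, let $h(B)$ be the largest $j\in\{0,\dots,m\}$ with $s(K_1,\dots,K_j)\leq B/2$. We set
\[
p(B)=\frac{4v}{B},\qquad H(B)=(K_1,\dots,K_{h(B)}),\qquad W(B)=\{i\in N\mid b_{h(B)+1}\leq s(i)\leq B\}.
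\]
A greedy step at capacity $B$ extends the list $H(B)$ by items of $W(B)$, and it must have density at least $p(B)$.

\begin{definition}
A capacity $B\in I$ is \emph{critical} if one of the following conditions holds:
\begin{enumerate}
\item[(C1)] an item is reserved and $p(B)=p_1$, i.e., $B$ is the right endpoint of $I$;
\item[(C2)] $f(H(B))>v$;
\item[(C3)] $\rho(W(B)\mid H(B))\geq p(B)$.
\end{enumerate}
\end{definition}

The item sizes and the numbers $2s(K_1,\dots,K_j)$ cut $I$ into $O(n+m)$ intervals, each containing its left endpoint, on which $H(B)$ and $W(B)$ are constant. On such an interval, (C2) holds everywhere or nowhere, and (C3) reads $\rho B\geq4v$ for a constant $\rho$. Thus, if there is a critical capacity, there is a smallest one, and it can be found by computing $O(n+m)$ greedy sets.

\begin{algorithm}[t]
\caption{Construction of a universal policy}
\label{alg:universal}
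\begin{algorithmic}[1]
\State $i_0\gets$ an item of smallest size; $Q\gets(i_0)$
\State $m\gets1$; $K_1\gets Q$; $v\gets f(i_0)$; $b_1\gets s(i_0)$; $u_1\gets v/4$; no item is reserved
\While{there is a critical capacity}
\State $B\gets$ the smallest critical capacity
\State $h\gets h(B)$; $H\gets H(B)$
\If{(C1) holds}
\State $h\gets1$; $J\gets(K_1,r)$; $Q\gets J$; cancel the reservation \Comment{completion}
\ElsIf{(C2) holds}
\State $J\gets H$; $Q\gets J$ \Comment{merge}
\Else
\State $T=(t_1,\dots,t_\ell)\gets$ a greedy set for $W(B)$ and $H$, sorted by non-increasing size
\If{$h=0$}
\State $J\gets(t_1)$; $Q\gets J$; cancel the reservation, if any \Comment{restart}
\ElsIf{$s(t_1)>B/2$}
\State $J\gets(t_1,H)$; $Q\gets(t_1)$ \Comment{swap}
\Else
\State $T'=(t_1,\dots,t_k)\gets$ the longest prefix of $T$ with $s(T')\leq B/2$
\State $J\gets(H,T')$; $Q\gets J$ \Comment{extension}
\If{$k<\ell$ \textbf{and} $f(J)<2v$}
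\State reserve the item $r\gets t_{k+1}$
\EndIf
\EndIf
\EndIf
\State remove $K_1,\dots,K_h$, make $J$ the first block, and renumber the blocks
\State $b_1\gets B$; $u_1\gets\max\{v,f(Q)/4\}$
\State $v\gets f(Q)$
\EndWhile
\State \Return $\Pi_L$ for $L=(K_1,\dots,K_m)$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:universal} repeatedly moves to the smallest critical capacity and builds a new first block $J$, which begins with a new witness $Q$. We refer to the five types of iterations by the names given in the algorithm. The swap is the counterpart of the rule for indispensable items in~\cite{KK22}. Indeed, if the greedy set is a single item $t_1$, then a swap has $f(t_1\mid H)>2f(H)$ and $s(t_1)>s(H)$.

\subsection{Invariants}

We measure the space taken up by the blocks with the quantity
\[
\Psi=\max_{j\in\{1,\dots,m\}}p_j\,s(K_1,\dots,K_j).
\]
A state is \emph{valid} if it has the following properties:
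\begin{enumerate}
\item[(I1)] $u_1\leq v\leq4u_1$ and $v\leq f(K_1)$; moreover, $4u_j\leq v$ for all $j\geq2$, and $p_1\geq\dots\geq p_m$.
\item[(I2)] For every $j$ and every set $X$ of items that are each smaller than $b_j$, we have $f(X)\leq\frac43u_j+p_js(X)$.
\item[(I3)] If no item is reserved, then $\Psi\leq2v$, and at least one of $s(K_1)\leq b_1$ and $\Psi\leq v+2u_1$ holds.
\item[(I4)] If $r$ is reserved, then $\Psi\leq4u_1$ and $\Psi+p_1s(r)\leq\min\{4v,\,2f(K_1,r)\}$.
\end{enumerate}
Property (I2) is trivial for $j=m+1$. The initial state is valid, since it has $\Psi=v=4u_1$ and $s(K_1)=b_1$, and since no item is smaller than $b_1$.

The first lemma shows that the algorithm only passes over blocks of a lower price, and that $v$ is close to optimal at every capacity that is not critical.

\begin{lemma}
\label{lem:noncritical}
In a valid state, the following properties hold for all $B\in I$:
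\begin{enumerate}[(i)]
\item If (C1) does not hold, then $p_{h(B)+1}<p(B)$.
\item If $B$ is not critical, then $f(X)\leq\frac43v+p(B)s(X)$ for every set $X$ of items that each have size at most $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=h(B)$ and $H=H(B)$. We begin with (i). If an item is reserved, then $h=0$ and $B<4v/p_1$, which is the claim. If $h=m$, then $p_{h+1}=0$. In the remaining case, the choice of $h$ and (I3) give
\[
p_{h+1}\frac B2<p_{h+1}\,s(K_1,\dots,K_{h+1})\leq\Psi\leq2v.
\]

For (ii), let $X_1$ consist of the items of $X$ that are smaller than $b_{h+1}$, and let $X_2=X\setminus X_1\subseteq W(B)$. We bound $f(X_1)$ by (I2) and (i). Since (C3) fails, we have $f(X_2\mid H)\leq p(B)s(X_2)$. Together,
\[
f(X)\leq f(X_1)+f(H)+f(X_2\mid H)\leq\tfrac43u_{h+1}+f(H)+p(B)s(X).
\]
If $h=0$, then $f(H)=0$ and $u_1\leq v$. If $h\geq1$, then $u_{h+1}\leq v/4$ by (I1), and $f(H)\leq v$ because (C2) fails. In both cases, $\frac43u_{h+1}+f(H)\leq\frac43v$.
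\end{proof}

For the next two lemmas, we fix an iteration that starts in a valid state. We use $B$, $h$, $H$, $T$, $T'$, $J$, and $Q$ as in the algorithm, so that $h=1$ in a completion, and we write $p=p(B)$. The symbols $v,u_j,b_j,p_j,K_j,\Psi$ refer to the state before the iteration, and $v',u_1',b_1',p_1',\Psi'$ to the state after it. In a restart, swap, or extension, (C3) holds, and Lemma~\ref{lem:dense} yields
\begin{equation}
\label{eq:dense}
f(X)\geq p\,s(X)\qquad\text{for all }X\subseteq T.
\end{equation}

\begin{lemma}
\label{lem:step}
We have $s(Q)\leq B$ and $v'\geq v$. The latter inequality is strict unless the iteration is a completion. More precisely:
\begin{enumerate}[(i)]
\item In a restart, $v'\geq p\,s(t_1)>4u_1$.
\item In a swap, $v'\geq p\,s(t_1)>2v$.
\item In an extension with $T'=T$, we have $v'\geq v+p\,s(T')$.
\item In an extension with $T'\neq T$, we have $v'\geq p\,s(T')>v$.
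\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $v'=f(Q)$. In a completion, $v'\geq f(K_1)\geq v$, and (I4) gives $p_1s(Q)\leq\Psi+p_1s(r)\leq4v=p_1B$. In a merge, $s(Q)\leq B/2$, and $v'>v$ by (C2).

In a restart or swap, $Q=(t_1)$ with $t_1\in W(B)$. Thus, $s(Q)\leq B$, and $v'\geq p\,s(t_1)$ by \eqref{eq:dense}. In a restart, $s(t_1)\geq b_1$, and $p>p_1$ by Lemma~\ref{lem:noncritical}~(i), so $p\,s(t_1)>p_1b_1=4u_1\geq v$. In a swap, $p\,s(t_1)>pB/2=2v$.

In an extension, $H$ and $T'$ are nonempty and both have size at most $B/2$. If $T'=T$, then $v'=f(H)+f(T\mid H)\geq v+p\,s(T)$, since $H$ contains $K_1$. Otherwise, $s(T')+s(t_{k+1})>B/2$ and $s(t_{k+1})\leq s(T')$. Hence, $s(T')>B/4$, and \eqref{eq:dense} gives $v'\geq f(T')\geq p\,s(T')>v$.
\end{proof}

\begin{lemma}
\label{lem:valid}
The state after the iteration is valid.
\end{lemma}

\begin{proof}
The new blocks are $J,K_{h+1},\dots,K_m$, and we have
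\[
b_1'=B,\qquad u_1'=\max\{v,v'/4\},\qquad p_1'=\max\{p,v'/B\}.
\]
Moreover, $p_{h+1}\leq p$. In a completion, this follows from $p=p_1\geq p_2$, and in all other iterations from Lemma~\ref{lem:noncritical}~(i).

\smallskip
\emph{Property} (I1). Since $v\leq v'$, we have $u_1'\leq v'\leq4u_1'$, and $v'=f(Q)\leq f(J)$. The prices remain sorted because $p_1'\geq p\geq p_{h+1}$. For $j\geq2$, we have $4u_j\leq v\leq v'$. The block $K_1$ remains a block only in a restart, and there $4u_1\leq v'$ by Lemma~\ref{lem:step}~(i).

\smallskip
\emph{Property} (I2). Only the block $J$ needs to be checked. Let $X$ be a set of items that are each smaller than $B$. As $u_1'\geq v$ and $p_1'\geq p$, it suffices to show that
\begin{equation}
\label{eq:closure}
f(X)\leq\frac43v+\frac{4v}{B}s(X).
\end{equation}
If $B=b_1$, this follows from (I2) for $K_1$ and $u_1\leq v$. If $B>b_1$, every capacity $\tilde B<B$ that is sufficiently close to $B$ lies in $I$, is not critical, and is at least the size of each item of $X$. We apply Lemma~\ref{lem:noncritical}~(ii) to $\tilde B$ and obtain \eqref{eq:closure} as $\tilde B$ tends to $B$.

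\smallskip
\emph{Properties} (I3) \emph{and} (I4). Except in a swap, we have $J=Q$, and hence $s(J)\leq b_1'$ by Lemma~\ref{lem:step}. We therefore have to show (I4) if the iteration reserves an item, $\Psi'\leq\min\{2v',v'+2u_1'\}$ in a swap, and $\Psi'\leq2v'$ in all other cases.

Let $A$ be the list of items inserted in the iteration. It is $(r)$ in a completion, empty in a merge, $(t_1)$ in a restart or swap, and $T'$ in an extension. In the maximum defining $\Psi'$, the term of each old block is at most $\Psi+p_{h+1}s(A)$, and the term of $J$ is $p_1's(J)$.

Suppose first that $p_1'\neq p$. Then $v'>4v$, so no item gets reserved, $u_1'=v'/4$, and $p_1'=v'/B$. Since $s(J)\leq\frac32B$ in every iteration, the term of $J$ is at most $\frac32v'=v'+2u_1'\leq2v'$, as required. Thus, whether or not $p_1'=p$, it is enough to prove the required bounds with $\Psi'$ replaced by
\[
\Psi^*=\max\bigl\{p\,s(J),\ \Psi+p_{h+1}s(A)\bigr\}.
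\]

In a completion, $p=p_1$, and (I4) gives $\Psi^*\leq\Psi+p_1s(r)\leq2f(K_1,r)=2v'$.

In a merge, swap, or extension, we have $h(B)\geq1$, so no item was reserved before. Thus, $\Psi\leq2v$ by (I3). Since also $p\,s(H)\leq2v$, we get
\begin{equation}
\label{eq:load}
\Psi^*\leq2v+p\,s(A).
\end{equation}
In a merge, this is at most $2v'$, and by Lemma~\ref{lem:step}~(iii) the same is true in an extension with $T'=T$. In a swap, Lemma~\ref{lem:step}~(ii) gives $\Psi^*\leq2v+v'\leq\min\{2v',v'+2u_1'\}$.

In an extension with $T'\neq T$, inequality \eqref{eq:load} gives $\Psi^*\leq4v$, and we are done if $v'\geq2v$. Otherwise, $t_{k+1}$ gets reserved, $u_1'=v$, and $p_1'=p$. In particular, $\Psi^*\leq4u_1'$. Let $w=p\,s(T',t_{k+1})$, so that $\Psi^*+p\,s(t_{k+1})\leq2v+w$ by \eqref{eq:load}. The choice of $T'$ and \eqref{eq:dense} yield $2v<w\leq f(J,t_{k+1})$. From $s(t_{k+1})\leq s(T')$ and Lemma~\ref{lem:step}~(iv), we get $w\leq2p\,s(T')\leq2v'$. Therefore,
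\[
2v+w\leq\min\{4v',\,2f(J,t_{k+1})\},
\]
which proves (I4).

It remains to consider a restart. Here, $p\,s(J)\leq v'$ by Lemma~\ref{lem:step}~(i). Let $z=p_1s(t_1)$. Since $s(t_1)\geq b_1$ and $p\geq p_1$, we have
\begin{equation}
\label{eq:z}
4u_1\leq z\leq\frac{p}{p_1}z\leq v',
\end{equation}
and we need to show that $\Psi+z\leq2v'$. If $\Psi\leq4u_1$, this follows from \eqref{eq:z}. So let $\Psi>4u_1$. By (I4), no item was reserved, and $h=0$ means that $s(K_1)>B/2$. We distinguish the two alternatives in (I3).

If $s(K_1)\leq b_1$, then $s(t_1)\geq b_1>B/2$. Hence, $v'\geq p\,s(t_1)>2v\geq\Psi$, and $\Psi+z\leq2v'$ follows from \eqref{eq:z}.

If $\Psi\leq v+2u_1$, then $4u_1<\Psi\leq6u_1$ by (I1). Using $p_1s(K_1)\leq\Psi$, we obtain
\[
\frac{p}{p_1}=\frac{4v}{p_1B}>\frac{2v}{p_1s(K_1)}\geq\frac{2(\Psi-2u_1)}{\Psi}.
\]
With \eqref{eq:z}, this gives
\[
2v'-z\geq z\,\frac{3\Psi-8u_1}{\Psi}\geq4u_1\frac{3\Psi-8u_1}{\Psi}=\Psi+\frac{(\Psi-4u_1)(8u_1-\Psi)}{\Psi}\geq\Psi,
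\]
which completes the proof.
\end{proof}

\subsection{The Robustness Factor}

By Lemma~\ref{lem:valid}, all states of the algorithm are valid. We count the initialization as iteration $0$, with capacity $B_0=s(i_0)$ and list $Q_0=(i_0)$. For $\tau\geq1$, let $B_\tau$ and $Q_\tau$ be the capacity $B$ and the list $Q$ of iteration $\tau$. We set $v_\tau=f(Q_\tau)$. Both $B_\tau$ and $v_\tau$ are non-decreasing in $\tau$, and $s(Q_\tau)\leq B_\tau$.

\begin{lemma}
\label{lem:termination}
Algorithm~\ref{alg:universal} stops after $O(n^2)$ iterations and computes $O(n^3)$ greedy sets.
\end{lemma}

\begin{proof}
A restart or swap strictly increases $v$ to the value of a single item, and $v_0$ is also the value of a single item. Hence, there are at most $n-1$ such iterations. Only restarts increase the number of blocks, so $m\leq n$.

Consider a maximal sequence of consecutive iterations of the other three types. During this sequence, the set of items in the first block never shrinks, and after each iteration its value is $v$. Merges and extensions strictly increase $v$. The sets they produce thus form a strictly increasing chain, and there are at most $n$ of them. Every completion directly follows an extension. This gives $O(n^2)$ iterations in total, each of which computes $O(n+m)=O(n)$ greedy sets.
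\end{proof}

Next, we show that later iterations do not destroy a witness.

\begin{lemma}
\label{lem:persist}
For every $\tau$, the list $Q_\tau$ is a witness of the final list $L$.
\end{lemma}

\begin{proof}
After iteration $\tau$, the list $Q_\tau$ is a prefix of the first block. Later iterations concatenate whole blocks and never insert an item into the interior of a block. Thus, $Q_\tau$ remains a contiguous part of a block, and this block was created in iteration $\tau$ or later. We show that every item inserted ahead of $Q_\tau$ has value at least $v_\tau$.

A merge inserts no item. A later restart or swap inserts one item, whose value is the new value of $v$ and hence at least $v_\tau$.

A later extension inserts items of $T$ directly behind $K_h$. They are ahead of $Q_\tau$ only if $Q_\tau$ lies in one of the blocks $K_{h+1},\dots,K_m$. The blocks are ordered from the newest to the oldest, so in this case $K_{h+1}$ was created in some iteration $\sigma\geq\tau$. This implies $4u_{h+1}\geq v_\sigma\geq v_\tau$. By \eqref{eq:dense}, Lemma~\ref{lem:noncritical}~(i), and the definition of $W(B)$, we get
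\begin{equation}
\label{eq:valuable}
f(i)\geq p\,s(i)\geq p_{h+1}b_{h+1}=4u_{h+1}\geq v_\tau\qquad\text{for all }i\in T.
\end{equation}

Finally, a completion inserts an item of the set $T$ of the extension that directly precedes it. It does so ahead of the same blocks as this extension, so \eqref{eq:valuable} covers this item as well.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
For every normalized, monotone, and subadditive function $f$, Algorithm~\ref{alg:universal} returns a universal policy $\Pi$ with
\[
f(\Pi(B))\geq\frac{3}{16}f(\OPT(B))\qquad\text{for all }B>0.
\]
This remains true if packing stops as soon as an item does not fit into a nonempty knapsack. If $f$ is submodular, the algorithm runs in polynomial time with $O(n^4)$ value queries. For subadditive $f$ with integer sizes and values, it runs in polynomial time with demand and value queries.
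\end{theorem}

\begin{proof}
If $B<B_0$, no item fits, and there is nothing to show. Otherwise, let $\tau$ be the last iteration with $B_\tau\leq B$, and consider the state after this iteration. In this state, $b_1=B_\tau$, and every critical capacity is larger than $B$. If an item is reserved, the right endpoint of $I$ is critical. Thus, in either case, $B$ lies in $I$ and is not critical. Lemma~\ref{lem:noncritical}~(ii) yields
\[
f(\OPT(B))\leq\frac43v_\tau+\frac{4v_\tau}{B}\,s(\OPT(B))\leq\frac{16}{3}v_\tau.
\]
By Lemma~\ref{lem:persist}, $Q_\tau$ is a witness of the final list, and $s(Q_\tau)\leq B_\tau\leq B$. Lemma~\ref{lem:witness} shows that the policy packs a value of at least $v_\tau$ under both packing rules. The bounds on the running time follow from Lemmas~\ref{lem:compute} and~\ref{lem:termination}.
\end{proof}

\section{An Upper Bound for Submodular Objectives}
\label{sec:upper}

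In this section, we show that universal policies cannot reach the factor $1/2$ for submodular objectives. The instance forces several large items to the front of the order, although at most one of them is useful in any packing.

There are eight large items $x_1,\dots,x_8$ and a set $U$ of $74$ unit items, each of size $1$. The item $x_k$ has the size $s_k$ and the weight $a_k$ listed in Table~\ref{tab:instance}. The objective is
\[
f(S)=|S\cap U|+\max\{a_k\mid x_k\in S\},
\]
where the maximum over the empty set is $0$. This is the weighted rank function of a partition matroid, so it is normalized, monotone, and submodular.

\begin{table}[t]
\centering
\begin{tabular}{rrrrrr}
\toprule
$k$ & $s_k$ & $a_k$ & $n_k$ & $C_k=s_k+n_k$ & $0.48\,(a_k+n_k)$\\
\midrule
1 & 1.999 & 2.09 & 0 & 1.999 & 1.0032\\
2 & 2.998 & 4.36 & 0 & 2.998 & 2.0928\\
3 & 3.996 & 7.09 & 2 & 5.996 & 4.3632\\
4 & 6.992 & 11.78 & 3 & 9.992 & 7.0944\\
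5 & 10.984 & 18.55 & 6 & 16.984 & 11.7840\\
6 & 17.968 & 28.65 & 10 & 27.968 & 18.5520\\
7 & 28.936 & 42.70 & 17 & 45.936 & 28.6560\\
8 & 46.872 & 61.00 & 28 & 74.872 & 42.7200\\
\bottomrule
\end{tabular}
\medskip
\caption{The large items. The capacity $C_k$ holds $x_k$ together with $n_k$ unit items. All entries are exact.}
\label{tab:instance}
\end{table}

With the convention $a_0=1$, the following relations can be read off the table:
\begin{align}
C_k&=s_1+\dots+s_{k-1}+0.999&&\text{for }k\in\{2,\dots,8\},\label{eq:fill}\\
C_k&<s_{k+1}&&\text{for }k\in\{1,\dots,7\},\label{eq:toolarge}\\
a_{k-1}&<0.48\,(a_k+n_k)&&\text{for }k\in\{1,\dots,8\}.\label{eq:ratio}
\end{align}

\begin{lemma}
\label{lem:forced}
In a universal policy $\Pi$ with robustness factor at least $0.48$, every large item precedes every unit item.
\end{lemma}

\begin{proof}
Otherwise, let $k$ be the smallest index such that $x_k$ comes after the first unit item, and consider the capacity $C_k$. By \eqref{eq:toolarge}, no item $x_j$ with $j>k$ fits. If $k=1$, the policy begins by packing a unit item. If $k\geq2$, it begins by packing $x_1,\dots,x_{k-1}$ in some order, and these items fit by \eqref{eq:fill}. In both cases, a capacity of $0.999$ remains, which is too small for any item. Thus, \eqref{eq:ratio} gives
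\[
f(\Pi(C_k))=a_{k-1}<0.48\,(a_k+n_k)\leq0.48\,f(\OPT(C_k)),
\]
a contradiction.
\end{proof}

\begin{theorem}
\label{thm:upper}
There is an instance with a normalized, monotone, and submodular objective on which every universal policy has a robustness factor below $0.48$, while an adaptive policy has robustness factor $1$.
\end{theorem}

\begin{proof}
Suppose that a universal policy $\Pi$ for the instance above has robustness factor at least $0.48$, and let $B=121$. The large items have total size $120.745$. By Lemma~\ref{lem:forced}, the policy packs all of them and no unit item, so $f(\Pi(B))=61$. The set $U\cup\{x_8\}$ has size $120.872$ and value $135$. Since $0.48\cdot135=64.8>61$, this is a contradiction.

The adaptive policy tries $x_8,x_7,\dots,x_1$ until one of them fits, and then turns to the unit items. To see that it is optimal, take an optimal solution with at most one large item. From the table, we have $a_1\geq\lceil s_1\rceil$ and $a_k-a_{k-1}\geq\lceil s_k-s_{k-1}\rceil$ for $k\in\{2,\dots,8\}$. If the solution has no large item and $s_1\leq B$, we can add $x_1$ after removing at most $\lceil s_1\rceil$ unit items. If it contains $x_{k-1}$ and $s_k\leq B$, we can replace $x_{k-1}$ by $x_k$ after removing at most $\lceil s_k-s_{k-1}\rceil$ unit items. Neither change decreases the value. Hence, some optimal solution consists of the largest $x_k$ that fits, if there is one, and as many unit items as possible. This is what the policy packs.
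\end{proof}

\begin{thebibliography}{99}

\bibitem{BDO19}
A.~Badanidiyuru, S.~Dobzinski, and S.~Oren.
Optimization with demand oracles.
\emph{Algorithmica}, 81, 2019.

\bibitem{BDGH22}
A.~Bernstein, Y.~Disser, M.~Gro{\ss}, and S.~Himburg.
General bounds for incremental maximization.
\emph{Math. Program.}, 191, 2022.

\bibitem{BBBCDL26}
M.~Bienkowski, J.~Blikstad, J.~Byrka, M.~Costa, Y.~Disser, and A.~Lutz.
Incremental submodular maximization: Better than greedy.
arXiv:2606.28558, 2026.

\bibitem{DKLW21}
Y.~Disser, M.~Klimm, A.~Lutz, and D.~Weckbecker.
Fractionally subadditive maximization under an incremental knapsack constraint with applications to incremental flows.
arXiv:2106.14454.

\bibitem{DKMS17}
Y.~Disser, M.~Klimm, N.~Megow, and S.~Stiller.
Packing a knapsack of unknown capacity.
\emph{SIAM J. Discrete Math.}, 31(3):1477--1497, 2017.

\bibitem{DKSW23}
Y.~Disser, M.~Klimm, K.~Schewior, and D.~Weckbecker.
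Incremental maximization via continuization.
In \emph{Proc. ICALP}, 2023. arXiv:2305.01310.

\bibitem{KSF19}
Y.~Kawase, H.~Sumita, and T.~Fukunaga.
Submodular maximization with uncertain knapsack capacity.
\emph{SIAM J. Discrete Math.}, 33(3), 2019. arXiv:1803.02565.

\bibitem{KK22}
M.~Klimm and M.~Knaack.
Maximizing a submodular function with bounded curvature under an unknown knapsack constraint.
In \emph{Proc. APPROX/RANDOM}, LIPIcs 245, pages 49:1--49:19, 2022. arXiv:2209.09668.

\bibitem{Kuh21}
A.~Kuhnle.
Quick streaming algorithms for maximization of monotone submodular functions in linear time.
In \emph{Proc. AISTATS}, 2021.

\bibitem{MM13}
N.~Megow and J.~Mestre.
Instance-sensitive robustness guarantees for sequencing with unknown packing and covering constraints.
In \emph{Proc. ITCS}, 2013.

\bibitem{MRV24}
S.~M\"unch, S.~Raach, and S.~de Vries.
On packing a submodular knapsack of unknown capacity.
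Preprint, Optimization Online, 2024.

\bibitem{NP17}
A.~Navarra and C.~M. Pinotti.
Online knapsack of unknown capacity: How to optimize energy consumption in smartphones.
\emph{Theor. Comput. Sci.}, 697, 2017.

\bibitem{Rad92}
T.~Radzik.
Newton's method for fractional combinatorial optimization.
In \emph{Proc. FOCS}, 1992.

\bibitem{Sin10}
Y.~Singer.
Budget feasible mechanisms.
In \emph{Proc. FOCS}, 2010.

\bibitem{Svi04}
M.~Sviridenko.
A note on maximizing a submodular set function subject to a knapsack constraint.
\emph{Oper. Res. Lett.}, 32(1):41--43, 2004.

\bibitem{Wol82}
L.~A. Wolsey.
Maximising real-valued submodular functions: Primal and dual heuristics for location problems.
\emph{Math. Oper. Res.}, 7(3):410--425, 1982.

\end{thebibliography}

\end{document}
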